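\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\kk}{\mathbf k}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The resonant Gross-Pitaevskii hierarchy]{The resonant Gross-Pitaevskii hierarchy on $\T^3$ at the probabilistically critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the resonant cubic Schr\"odinger equation on $\T^3$ with Gaussian free field data. These data lie just below $H^{-1/2}$, the critical space for the probabilistic scaling. We prove that the equation has a unique global flow preserving the free field, and that its Liouville operator is essentially skew-adjoint. This gives global existence and uniqueness for the resonant Gross-Pitaevskii hierarchy in a class containing the randomization of every symmetric datum in the energy space. No positivity or spacetime bound is assumed.

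We then derive this hierarchy from the many-body Schr\"odinger equation. The gas is at its critical temperature, the interaction converges to a delta function at a polynomial rate, and the time is of order $N^{1/3}$. We also obtain the same flow as a weak coupling limit of the full cubic equation. The main estimate shows that the growth rate of the linearized flow is at most logarithmic in the frequency cutoff.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup of the problem}
Let $\T^3=(\R/2\pi\Z)^3$, with normalized Lebesgue measure. The Gross-Pitaevskii hierarchy with coupling $\eps$ is the system
\[
i\partial_t\gamma^{(n)}+(\Delta_{\vec x_n}-\Delta_{\vec x_n'})\gamma^{(n)}=\eps\sum_{j=1}^nB_{j,n+1}\gamma^{(n+1)},
\]
where $B_{j,n+1}\gamma^{(n+1)}=\gamma^{(n+1)}(\vec x_n,x_j;\vec x_n',x_j)-\gamma^{(n+1)}(\vec x_n,x_j';\vec x_n',x_j')$. Sohinger and Staffilani \cite{SS} proposed to lower the regularity in its uniqueness theory by randomization. They put random signs into the collision operator and proved an averaged estimate at regularities $\alpha>\frac34$. For the resulting hierarchy they asked for a probabilistic uniqueness criterion in a class containing the energy space
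\begin{equation}\label{energy}
\|S^{(n,1)}\sigma^{(n)}\|_{L^2}\le C^n,\qquad S^{(n,1)}=\prod_{j=1}^n\jb{\nabla_{x_j}}\jb{\nabla_{x_j'}}.
\end{equation}

We pursue this question for the randomization that occurs in a Bose gas at its critical temperature. It consists in adding to the wave function the \emph{Gaussian free field}
\[
u^\omega=\sum_{k\in\Z^3}\frac{g_k(\omega)}{\jb k}e^{ik\cdot x},\qquad\jb k^2=1+|k|^2,
\]
where the $g_k$ are independent complex Gaussians with $\E|g_k|^2=1$. We denote its law by $\mu$. It belongs to $H^\alpha$ exactly when $\alpha<-\frac12$.

In this regime the coupling is small, and collisions take effect at times of order $1/\eps$. The free evolution $\mathcal U^{(n)}(t)$ is periodic, so the relevant system is the \emph{resonant Gross-Pitaevskii hierarchy}
\begin{equation}\label{RGP}
i\partial_t\gamma^{(n)}=\sum_{j=1}^n\frac1{2\pi}\int_0^{2\pi}\mathcal U^{(n)}(-r)B_{j,n+1}\,\mathcal U^{(n+1)}(r)\,\gamma^{(n+1)}(t)\,dr.
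\end{equation}

We first describe the corresponding nonlinear equation. A \emph{triple over $k\in\Z^3$} is a $\kk=(k_1,k_2,k_3)\in(\Z^3)^3$ with $k_1-k_2+k_3=k$. We set
\[
\Omega=|k|^2-|k_1|^2+|k_2|^2-|k_3|^2=2(k_1-k)\cdot(k_3-k).
\]
The \emph{resonant cubic Schr\"odinger equation} for the Fourier coefficients of $u$ is
\begin{equation}\label{RNLS}
i\partial_tu_k=b_k(u),\qquad b_k(u)=\sum_{\kk\text{ over }k,\ \Omega=0}\wick{u_{k_1}\bar u_{k_2}u_{k_3}}.
\end{equation}
The colons denote Wick ordering with respect to $\mu$. This removes a divergent constant multiple of $u_k$, which cancels in \eqref{RGP}. We will see that the series converges in $L^2(\mu)$.

Let $B_K=\{k\in\Z^3:|k|\le K\}$, $K\ge2$. We define $b^K_k$ by keeping the terms of $b_k$ with $k,k_1,k_2,k_3\in B_K$, and we let $\Phi_K^t$ be the flow of $i\partial_tu=b^K(u)$. Let $\mathcal P$ be the space of polynomials in finitely many $u_k,\bar u_k$. The \emph{Liouville operator} is
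\[
LF=\sum_k\big(-ib_k\,\partial_{u_k}F+i\bar b_k\,\partial_{\bar u_k}F\big),\qquad F\in\mathcal P,
\]
and $L_K$ is defined in the same way from $b^K$.

\begin{mainthm}\label{T1}
Let $\alpha<-\frac12$ and $T>0$.
\begin{itemize}
\item[(i)] The flows $\Phi^t_K$ converge in $L^2(\mu;C([-T,T];H^\alpha))$ as $K\to\infty$. The limit $\Phi^t$ preserves $\mu$, satisfies $\Phi^{t+t'}=\Phi^t\circ\Phi^{t'}$ almost surely, and solves \eqref{RNLS} for $\mu$-almost every datum.
\item[(ii)] The operator $L$ with domain $\mathcal P$ is essentially skew-adjoint in $L^2(\mu)$, and $e^{t\overline L}F=F\circ\Phi^t$.
\item[(iii)] Let $v$ be a random solution of \eqref{RNLS} in $C([-T,T];H^\alpha)$, on any probability space. Suppose that the laws of the $v(t)$ have densities which are bounded in $L^2(\mu)$. Then $v(t)=\Phi^t(v(0))$ almost surely.
\end{itemize}
\end{mainthm}

Next we turn to the hierarchy. We consider sequences $\gamma=(\gamma^{(n)})_{n\ge0}$, with $\gamma^{(0)}\in\mathbb C$, whose terms are symmetric in $\vec x_n$ and in $\vec x_n'$ separately. The \emph{randomization} $\sigma\mapsto\sigma*\mu$ is a linear bijection of such sequences, defined in Subsection \ref{Sdens}. It sends $(|\phi\rangle\langle\phi|^{\otimes n})_n$ to $(\E|\phi+u^\omega\rangle\langle\phi+u^\omega|^{\otimes n})_n$. Let $\mathcal A$ be the space of all $\gamma=\sigma*\mu$ with
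\begin{equation}\label{classA}
\|\gamma\|_{\mathcal A}^2=\sum_{n\ge0}\frac{\|S^{(n,1)}\sigma^{(n)}\|_{L^2}^2}{(n!)^2}<\infty.
\end{equation}
This holds in particular under \eqref{energy}.

\begin{mainthm}\label{T2}
For every $\gamma_0\in\mathcal A$, the hierarchy \eqref{RGP} has exactly one solution $\gamma\in L^\infty_{\rm loc}(\R;\mathcal A)$ with $\gamma(0)=\gamma_0$. Its norm in $\mathcal A$ is conserved. If $\gamma_0$ is the randomization of $(|\phi\rangle\langle\phi|^{\otimes n})_n$ with $\phi\in H^1$, then
\[
\gamma^{(n)}(t)=\E\,|\Phi^t(\phi+u^\omega)\rangle\langle\Phi^t(\phi+u^\omega)|^{\otimes n}.
\]
\end{mainthm}

This uniqueness class is large enough for a derivation from many-body dynamics. We work in the bosonic Fock space over $L^2(\T^3)$, with annihilation operators $a_k$, number operator $\mathcal N$ and kinetic energy $H_0=\sum|k|^2a_k^*a_k$. Fix a real even $w\in C_c^\infty(\R^3)$ with $w(0)=1$. On each sector of Fock space we set
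\[
H_N=-\sum_j\Delta_{x_j}+\frac1N\sum_{i<j}V_N(x_i-x_j),\qquad V_N(x)=\sum_{m\in\Z^3}w(N^{-\beta}m)e^{im\cdot x}.
\]
Thus $V_N$ is the periodization of a potential of the form $N^{3\beta}V(N^\beta x)$. Let
\[
\eps=N^{-1/3},\qquad\Gamma=\frac{e^{-\eps^2(H_0+\mathcal N)}}{\tr e^{-\eps^2(H_0+\mathcal N)}}.
\]
The state $\Gamma$ has about $\pi^{3/2}\zeta(\frac32)N$ particles, and its temperature $N^{2/3}$ is critical to leading order. Given states $\rho_N$, put $\mathcal V(t)=e^{itH_0/\eps}e^{-itH_N/\eps}$ and $\rho_N(t)=\mathcal V(t)\rho_N\mathcal V(t)^*$. The rescaled reduced density matrices have the Fourier coefficients
\[
\widehat\gamma_N^{(n)}(t;p;p')=\eps^{2n}\tr\big(\rho_N(t)\,a^*_{p_1'}\cdots a^*_{p_n'}a_{p_1}\cdots a_{p_n}\big).
\]

\begin{mainthm}\label{T3}
Let $0<\beta\le\frac13$. Suppose that $\sup_N\|\Gamma^{-1/2}\rho_N\|_{\HS}<\infty$ and that every Fourier coefficient of $\gamma_N(0)$ converges. Then the limit $\gamma_0$ belongs to $\mathcal A$. Every Fourier coefficient of $\gamma_N(t)$ converges, locally uniformly in $t\in\R$, to that of the solution given by Theorem \ref{T2}.
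\end{mainthm}

Finally, let $P_K$ be the projection onto the frequencies in $B_K$, and consider the full cubic equation
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=\eps P_K\Big(|u|^2u-2u\sum_{q\in B_K}\jb q^{-2}\Big),\qquad u(0)=P_Ku^\omega.
\end{equation}

\begin{mainthm}\label{T4}
Fix $\eta>0$, $\alpha<-\frac12$ and $t\in\R$. If $K\to\infty$ and $0<\eps\le K^{-1/2-\eta}$, then the solution of \eqref{NLS} satisfies $e^{-it\Delta/\eps}u(t/\eps)\to\Phi^t(u^\omega)$ in $H^\alpha$, in probability.
\end{mainthm}

\begin{remark}
The resonant problem is still critical. For $p,q\in B_K$, the pair $(p+q,|p|^2+|q|^2)$ takes $O(K^5)$ values. By the Cauchy-Schwarz inequality, $B_K$ contains at least $cK^7$ resonant quadruples, so $\sum_{k\in B_K}\|b_k\|_{L^2(\mu)}^2\gtrsim K$. Hence $b(u^\omega)$ is no smoother than $u^\omega$.
\end{remark}

\begin{remark}
Let $\phi$ be a trigonometric polynomial, and let $\rho_N$ be $\Gamma$ displaced by the Weyl operator of $\phi/\eps$. Then $\|\Gamma^{-1/2}\rho_N\|_{\HS}^2=\exp\big(2\eps^{-2}\sum_k|\phi_k|^2\sinh(\eps^2\jb k^2)\big)$ is bounded. Theorem \ref{T3} applies, and the limit is the solution displayed in Theorem \ref{T2}.
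\end{remark}

\begin{remark}
Reversing time in \eqref{RNLS} changes the sign of the nonlinearity, and none of the proofs uses this sign. The results therefore cover focusing interactions as well.
\end{remark}

\begin{remark}
We do not prove the invariance of the $\Phi^4_3$ measure under the full cubic equation with fixed coupling. Theorems \ref{T1} and \ref{T2} settle the corresponding problem for the resonant equation. Theorems \ref{T3} and \ref{T4} treat the unaveraged dynamics only when the coupling tends to zero.
\end{remark}

\subsection{Previously known results}
Spohn \cite{Spohn} introduced the derivation of effective equations by compactness and uniqueness for a hierarchy. Erd\H os, Schlein and Yau \cite{ESY} carried it out for the cubic equation on $\R^3$; see \cite{KM,CHPS} for other uniqueness proofs. On $\T^3$, conditional uniqueness for $\alpha>1$ was proved in \cite{GSS}, and Sohinger \cite{Soh} completed the derivation in the energy space. These results concern positive regularity and bounded times.

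Bourgain constructed invariant Gibbs dynamics for the cubic equation on $\T^2$ \cite{B96} and for Hartree equations on $\T^3$ \cite{B97}. Deng, Nahmod and Yue treated more singular Hartree potentials \cite{DNYH} and developed a local theory in the probabilistically subcritical range \cite{DNYT}. For the cubic equation on $\T^3$ the free field is critical \cite{DNYS}, and the Gibbs problem is listed as open in \cite{BDNY}, where its subcritical analogue for the wave equation is solved. For results beyond the probabilistic scaling on the ball, see \cite{BCST}.

Resonant systems are a standard tool for long-time dynamics \cite{CKSTT,HPTV}. Invariant measures for the two-dimensional continuous resonant equation were studied in \cite{GHT}. For \eqref{RNLS}, existence without uniqueness is accessible by compactness or superposition \cite{AC,AFS}. The uniqueness theory on Wiener space in \cite{AF} concerns vector fields with values in the Cameron-Martin space. Here that space is $H^1$, which $b$ misses by more than $\frac32$ derivatives.

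Nonlinear Gibbs measures in three dimensions were derived from Bose gases in \cite{LNR,FKSS2} for regular potentials, and in \cite{NZZ1} for contact interactions. Their dynamics was derived in one dimension by Fr\"ohlich, Knowles, Schlein and Sohinger \cite{FKSS1}. The closest result to Theorem \ref{T3} is that of Nam, Zhu and Zhu \cite{NZZ2}. They derive renormalized Hartree dynamics on $\T^2$ and $\T^3$, for a fixed $C^1$ potential and bounded times, using uniqueness for positive dominated solutions of the Liouville equation. In Theorem \ref{T3} the coupling is weaker, the time is correspondingly longer, and the limiting interaction is a delta function. Mean-field dynamics at positive temperature with a macroscopic condensate is treated in \cite{CDS}.

\subsection{Ideas and techniques used in the proofs}
We do not expand in Duhamel iterates. Instead we show that $F\circ\Phi_K^t$ is an approximate solution of the Liouville equation. This route to self-adjointness is classical for infinite particle systems \cite{MPP}. The error is the gradient of $F\circ\Phi_K^t$ paired with the force exerted by the frequencies above $K$. That force is large in norm. However, the gradient is independent of the high frequencies, and the pairing gains a power of $K$.

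It remains to show that the gradient grows no faster than $K^{Ct}$, up to a fixed power. The balance between a polynomial error and a logarithmic growth rate goes back to Yudovich \cite{Y}. Here the growth rate is the norm of a random matrix which is quadratic in the $g_k$. Bounds in terms of flattenings \cite{HP,DNYT} lose additional powers of $\log K$, which we cannot afford. We remove the loss by a weighted Cauchy-Schwarz inequality in Fock space, which shares a unit weight among all resonances of a configuration. The geometric input is that a second resonance confines a frequency to a sphere, and $\jb k^{-2}$ is uniformly summable on spheres.

For Theorems \ref{T3} and \ref{T4} we remove the non-resonant terms by a standard averaging corrector. In the quantum case, the a priori bound for long times comes from a truncated Dyson series for the square root of the interacting Gibbs state. All moments are then computed in the ideal gas.

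\subsection{Organization of the paper}
Section \ref{Snot} fixes the notation, and Section \ref{Sest} contains the random matrix estimates. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{Suniq}, Theorem \ref{T4} in Section \ref{SNLS}, and Theorem \ref{T3} in Section \ref{SN}.

\section{Notation}\label{Snot}
We write $\nu_k=\jb k^{-2}$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\mu)}$. For vectors and matrices, $|\cdot|$ and $\|\cdot\|$ are the Euclidean and operator norms. The letter $\delta$ denotes an arbitrarily small positive number, on which implicit constants may depend. The \emph{height} $h(m)$ of $m\in\Z^3\setminus\{0\}$ is the length of the shortest nonzero lattice vector parallel to $m$.

A triple over $k$ is \emph{nontrivial} if $k_1\ne k$ and $k_3\ne k$. If also $\Omega=0$, then $k,k_1,k_2,k_3$ are the four distinct vertices of a \emph{rectangle}, in cyclic order.

\subsection{Wiener chaos}
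We identify $L^2(\mu)$ with the tensor product of two bosonic Fock spaces over $\ell^2(\Z^3)$, with annihilation operators $c_q$ and $d_q$. Multiplication by $g_q$ becomes $c_q^*+d_q$. The projection $\Pi_n$ onto at most $n$ particles is the projection onto the closure of the polynomials of degree at most $n$. On its range all norms $\|\cdot\|_p$, $2\le p<\infty$, are equivalent. See \cite{J} for these facts.

A Wick polynomial with kernel $y(q_1,\dots,q_r)$ has $L^2$ norm $\lesssim_r\|y\|_\nu$, where
\[
\|y\|_\nu^2=\sum|y(q_1,\dots,q_r)|^2\,\nu_{q_1}\cdots\nu_{q_r}.
\]

\subsection{The truncated flows}
Let $\mathcal M_K=\sum_{q\in B_K}(|u_q|^2-\nu_q)$. This converges in $L^2(\mu)$ to a limit $\mathcal M$, and $\|\mathcal M-\mathcal M_K\|_4\lesssim K^{-1/2}$. For $k\in B_K$, separating the trivial triples gives
\begin{equation}\label{split}
b_k^K=\tilde b_k^K+2\mathcal M_Ku_k,\qquad\tilde b_k^K=\sum_{\text{rectangles in }B_K}u_{k_1}\bar u_{k_2}u_{k_3}-|u_k|^2u_k.
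\end{equation}
Let $\tilde\Phi_K^t$ be the flow of $i\partial_tu=\tilde b^K(u)$. Both $\Phi_K^t$ and $\tilde\Phi_K^t$ are Hamiltonian on $\mathbb C^{B_K}$ and conserve $\sum_{B_K}|u_k|^2$ and $\sum_{B_K}|k|^2|u_k|^2$. They fix the remaining modes. Hence they are global and preserve $\mu$. They commute with the phase rotations $u\mapsto e^{i\theta}u$, and
\begin{equation}\label{gauge}
\Phi_K^t(u)=e^{-2it\mathcal M_K(u)}\tilde\Phi_K^t(u),\qquad u\in\mathbb C^{B_K}.
\end{equation}

\subsection{Density matrices and their randomization}\label{Sdens}
A polynomial is \emph{neutral} if it is invariant under phase rotations. We identify a symmetric sequence $\gamma$ with the linear functional on $\mathcal P$ which vanishes on non-neutral monomials and satisfies
\[
\gamma(u_{p_1}\cdots u_{p_n}\bar u_{p_1'}\cdots\bar u_{p_n'})=\widehat\gamma^{(n)}(p;p').
\]
The randomization is defined by $(\sigma*\mu)(F)=\sigma\big(\E F(\,\cdot+u^\omega)\big)$. Equivalently, $(\sigma*\mu)(\wick F)=\sigma(F)$.

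A neutral polynomial $F$ is a finite sum of Wick polynomials with separately symmetric kernels $y_n(p;p')$. We have $\|F\|_2^2=\sum_n(n!)^2\|y_n\|_\nu^2$ and $(\sigma*\mu)(F)=\sum_{n,p,p'}y_n\widehat\sigma^{(n)}$. Therefore \eqref{classA} is the dual norm:
\begin{equation}\label{dual}
\|\gamma\|_{\mathcal A}=\sup\{|\gamma(F)|:F\in\mathcal P,\ \|F\|_2\le1\}.
\end{equation}

We interpret \eqref{RGP} coefficient by coefficient, in integral form, with the frequency sums taken over $B_K$ and $K\to\infty$. The Wick constant cancels on neutral polynomials. Thus \eqref{RGP} means
\begin{equation}\label{weak}
\gamma(t)(F)=\gamma(0)(F)+\int_0^t\lim_{K\to\infty}\gamma(r)(L_KF)\,dr,\qquad F\in\mathcal P.
\end{equation}

\section{The randomized estimates}\label{Sest}

\subsection{Lattice sums}

\begin{lemma}\label{count}
The following bounds hold uniformly for $K\ge2$.
\begin{itemize}
\item[(a)] If $P$ is a plane with normal $m\in\Z^3\setminus\{0\}$ and $R\ge1$, then
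\[
\sum_{q\in P\cap B_K,\ \jb q\ge R}\nu_q\lesssim\frac{\log K}{h(m)}+\frac1R.
\]
\item[(b)] If $S\subset\R^3$ is any sphere, then $\sum_{q\in S\cap\Z^3}\nu_q\lesssim1$.
\item[(c)] Fix $k\in B_K$ and a value of $\Omega$. The sums over the corresponding nontrivial triples in $B_K^3$ satisfy
\[
\sum\nu_{k_1}\nu_{k_3}\lesssim\log^2K,\qquad\sum\nu_{k_1}\nu_{k_2}=\sum\nu_{k_3}\nu_{k_2}\lesssim K^\delta.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) A nondegenerate lattice triangle in $P$ has area at least $h(m)/2$. If $P\cap B_R$ is not contained in a line, we triangulate its convex hull using all its points. In either case
\begin{equation}\label{plane}
\#(P\cap B_R)\lesssim R^2/h(m)+R.
\end{equation}
We now sum over dyadic shells.

(b) We use Jarn\'ik's argument. If $j\ge3$ points of $B_R$ lie on a horizontal circle, they form a convex polygon of perimeter $O(R)$. Its edges are distinct nonzero vectors of $\Z^2$, so their total length is $\gtrsim j^{3/2}$. Hence $j\lesssim R^{2/3}$. Summing over horizontal planes gives $\#(S\cap B_R)\lesssim R^{5/3}$, which suffices.

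(c) For $H\le R$, the points $q\in B_R$ with $h(q-k)\sim H$ lie on $O(H^3)$ lines, with $O(R/H)$ points on each. The points with $h(q-k)>R$ number $O(R^3)$. Hence $\sum_{q\in B_R\setminus\{k\}}h(q-k)^{-1}\lesssim R^2$.

For fixed $k_1$, each of $k_2$ and $k_3$ ranges over a plane with normal $k_1-k$. By (a), the terms in which $k_1$ is the smaller of the two weighted frequencies contribute
\[
\lesssim\sum_{k_1\in B_K\setminus\{k\}}\nu_{k_1}\Big(\frac{\log K}{h(k_1-k)}+\frac1{\jb{k_1}}\Big)\lesssim\log^2K.
\]
By symmetry this proves the first bound. For the second, it remains to treat $|k_1|\ge|k_2|$. For fixed $k_2$, the quantity $|2k_1-k-k_2|^2$ is a fixed integer of size $O(K^2)$. By the divisor bound for sums of two squares, each horizontal plane contains $O(K^{\delta/2})$ such $k_1$. The sum over $k_1$ is thus $\lesssim K^{\delta/2}/\jb{k_2}$, and the total is $\lesssim K^{\delta/2}\log K$.
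\end{proof}

The largest frequency in a triple over $k$ has size at least $|k|/3$. We decompose dyadically in this size and apply (c) to the other two frequencies. The trivial triples contribute $O(\nu_k)$, so
\begin{equation}\label{bk}
\sup_K\|b_k^K\|_2^2+\|b_k\|_2^2\lesssim\sum_{\kk\text{ over }k,\ \Omega=0}\nu_{k_1}\nu_{k_2}\nu_{k_3}\lesssim\jb k^{-2+\delta}.
\end{equation}
In particular $b_k^K\to b_k$ and $L_KF\to LF$ in every $L^p(\mu)$, $p<\infty$. Since $\Phi_K^t$ preserves $\mu$, the operator $L$ is skew-symmetric.

\subsection{Two inequalities in Fock space}

\begin{lemma}\label{moment}
Let $A$ be a matrix with $D$ columns whose entries are polynomials of degree at most two. Regard it as a multiplication operator on vector-valued functions in $L^2(\mu)$. Then, for integers $p\ge1$,
\[
\E\|A\|^{2p}\le D\,\|\Pi_{2p}A\Pi_{2p}\|_{L^2\to L^2}^{2p}.
\]
\end{lemma}

\begin{proof}
We have $\|A\|^{2p}\le\tr(A^*A)^p=\sum_x|\cdots AA^*Ae_x|^2$, with $p$ alternating factors. Every partial product has degree at most $2p$, so we may insert $\Pi_{2p}$ between the factors.
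\end{proof}

Let $r\in\{1,2\}$. Let $\kappa(x,q)$ be a finitely supported function of $x\in\Z^3$ and $q\in(\Z^3)^r$, and let $z(x,q)$ be a map to a countable set. For $\psi\in\ell^2(\Z^3;L^2(\mu))$ we set
\[
(\mathsf B\psi)(z)=\sum_{z(x,q)=z}\kappa(x,q)\,d_{q_1}\cdots d_{q_r}\psi(x).
\]
Let $\theta(x,q)\ge0$ be positive on the support of $\kappa$. For a finite list $\mathbf q$ of frequencies, let $\Theta(x,\mathbf q)$ be the sum of $\theta(x,q)$ over all ordered $r$-tuples $q$ taken from distinct positions of the list.

\begin{lemma}\label{CS}
We have
\[
\|\mathsf B\Pi_n\|^2\le\sup_{z,\mathbf l}\sum_{z(x,q)=z}|\kappa(x,q)|^2\,\frac{\Theta(x,(q,\mathbf l))}{\theta(x,q)},
\]
where $\mathbf l$ ranges over lists of length at most $n$. The same holds with $c$ in place of $d$.
\end{lemma}

\begin{proof}
Call the supremum $C_*$. By orthogonality we may assume that $\psi$ has exactly $j$ particles of type $d$, where $r\le j\le n$. It is then a Hilbert space valued function $\psi(x,\mathbf q)$, symmetric in $\mathbf q\in(\Z^3)^j$. The Cauchy-Schwarz inequality gives
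\[
\|\mathsf B\psi\|^2=\frac{j!}{(j-r)!}\sum_{z,\mathbf l}\Big\|\sum_{z(x,q)=z}\kappa(x,q)\psi(x,(q,\mathbf l))\Big\|^2\le C_*\frac{j!}{(j-r)!}\sum_{x,q,\mathbf l}\frac{\theta(x,q)}{\Theta(x,(q,\mathbf l))}\|\psi(x,(q,\mathbf l))\|^2,
\]
with $0/0=0$. The average of $\frac{j!}{(j-r)!}\theta/\Theta$ over the permutations of $(q,\mathbf l)$ is at most one.
\end{proof}

\subsection{The main estimate}
For $k,k_2\in B_K$ define
\[
A_K(k,k_2)=\sum u_{k_1}u_{k_3},
\]
where we sum over the rectangles $(k,k_1,k_2,k_3)$ in $B_K$. This matrix is symmetric.

\begin{proposition}\label{main}
There is $c>0$ such that $\E\,e^{c\|A_K\|}\lesssim K^4$ for all $K\ge2$.
\end{proposition}

\begin{proof}
We will show that
\begin{equation}\label{Fockbound}
\|\Pi_nA_K\Pi_n\|\lesssim n+\log K.
\end{equation}
Lemma \ref{moment} then gives $\E\|A_K\|^{2p}\lesssim K^3C^{2p}(p^{2p}+\log^{2p}K)$. The proposition follows by summing the series of $\cosh(c\|A_K\|)$ for small $c$.

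We substitute $u_q=\jb q^{-1}(c_q^*+d_q)$. The adjoint of the $c^*c^*$ term has the same form as the $dd$ term. There are thus two cases.

\medskip\noindent\textbf{Case I: the $dd$ term.}
We apply Lemma \ref{CS} with $x=k_2$, $q=(k_1,k_3)$ and $z=k$. We take $\theta(x,q)=1$ if $q_1-x$ and $q_2-x$ are nonzero and orthogonal, and $\theta=0$ otherwise. For fixed $k$ and $\mathbf l$, we must bound
\[
\sum_{\text{rectangles}}\nu_{k_1}\nu_{k_3}\Big(2+2\sum_i\theta(k_2,k_3,l_i)+2\sum_i\theta(k_2,k_1,l_i)+\sum_{i\ne j}\theta(k_2,l_i,l_j)\Big).
\]
The constant term is $O(\log^2K)$ by Lemma \ref{count}(c).

Suppose that $\theta(k_2,k_3,l_i)=1$. The vector $k_3-k_2=k-k_1$ is orthogonal to $l_i-k_2$ and to $k_2-k_1$, hence to $l_i-k_1$. So $k_1$ lies on the sphere with diameter $[k,l_i]$. Given $k_1$, the point $k_3$ lies on a plane. By Lemma \ref{count}(a) and (b), each $i$ contributes $O(\log K)$. The next term is symmetric to this one.

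Suppose that $\theta(k_2,l_i,l_j)=1$. Then $k_2$ lies on the sphere with diameter $[l_i,l_j]$. Given $k_2$, the points $k_1,k_3$ are antipodal on the sphere with diameter $[k,k_2]$. Since $|k_1|^2+|k_3|^2\ge|k_2|^2$, we have $\nu_{k_1}\nu_{k_3}\le2\nu_{k_2}(\nu_{k_1}+\nu_{k_3})$. Two applications of Lemma \ref{count}(b) show that each pair $(i,j)$ contributes $O(1)$.

The total is $O(\log^2K+n\log K+n^2)$, as required.

\medskip\noindent\textbf{Case II: the $c^*d$ term.}
Its sesquilinear form is twice
\[
\sum_{\text{rectangles}}\jb{k_1}^{-1}\jb{k_3}^{-1}\big\langle c_{k_1}\varphi(k),\,d_{k_3}\psi(k_2)\big\rangle.
\]
We add the terms with $k_3=k\ne k_1=k_2$. By the Cauchy-Schwarz inequality and $\sum_q\|d_q\psi\|^2\le n\|\psi\|^2$, this changes the sum by at most $n\|\varphi\|\|\psi\|$. The constraints now read
\[
k_2-k_3=k_1-k=m\ne0,\qquad m\cdot k_1=m\cdot k_3+|m|^2.
\]
Let $\mathsf B$ be the operator with $r=1$, $z(x,q)=(x-q,(x-q)\cdot q)$, and $\kappa(x,q)=\jb q^{-1}$ for distinct $x,q\in B_K$. The constraints match the label $z(k_2,k_3)$ bijectively with $z(k,k_1)$. Hence the enlarged sum is at most $\|\mathsf B\Pi_n\|^2\|\varphi\|\|\psi\|$, and it suffices to prove that $\|\mathsf B\Pi_n\|^2\lesssim n+\log K$.

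A label $z$ fixes $m=x-q$ and confines $q$ to a plane $P$ with normal $m$. We split $\kappa$ into two parts. Where $\jb q\le h(m)^{10}$, Lemma \ref{count}(a) gives
\[
\sum_q\nu_q\lesssim1+\frac{\log(2h(m))}{h(m)}\lesssim1.
\]
Lemma \ref{CS} with $\theta=1$ bounds the squared norm of this part by $O(n)$.

Where $\jb q>h(m)^{10}$, we take $\theta(x,q)=1/h(x-q)$ and $\theta(x,x)=0$. We must bound
\begin{equation}\label{mixed}
\sum_{q\in P\cap B_K,\ \jb q>h(m)^{10}}\nu_q\Big(1+h(m)\sum_i\theta(q+m,l_i)\Big).
\end{equation}
Fix $i$ and a shell $\jb q\sim R$. The points with $\theta(q+m,l_i)\ge R^{-1/10}$ lie on $O(R^{3/10})$ lines, so there are $O(R^{13/10})$ of them. By \eqref{plane}, the shell contains $O(R^2)$ points of $P$. Therefore
\[
\sum_{q\in P,\ \jb q\sim R}\nu_q\,\theta(q+m,l_i)\lesssim R^{-1/10}.
\]
The sum over dyadic $R\gtrsim h(m)^{10}$ is $O(1/h(m))$. Thus \eqref{mixed} is $O(\log K+n)$, and \eqref{Fockbound} follows.
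\end{proof}

\subsection{The force exerted by the high frequencies}
For $k\in B_K$, let $f_k^K=\tilde b_k^{2K}-\tilde b_k^K$. This is a sum over the rectangles in $B_{2K}$ with at least one of $k_1,k_2,k_3$ outside $B_K$.

\begin{proposition}\label{force}
If $\xi\in L^4(\mu;\mathbb C^{B_K})$ depends only on $(u_q)_{q\in B_K}$, then
\[
\Big\|\sum_{k\in B_K}\xi_kf^K_k\Big\|_2\lesssim K^{-3/4}\big\||\xi|\big\|_4.
\]
\end{proposition}

\begin{proof}
We split the sum according to the nonempty set $I$ of indices $i$ with $k_i\notin B_K$. The corresponding part is
\[
\sum_{(k_i)_{i\in I}}(Q\xi)\big((k_i)_{i\in I}\big)\prod_{i\in I}g^{(i)}_{k_i},\qquad g^{(1)}=g^{(3)}=g,\quad g^{(2)}=\bar g.
\]
Here $Q$ is a matrix whose entries have degree $3-|I|$ in $(g_q,\bar g_q)_{q\in B_K}$. The displayed products are orthonormal, except for the exchange of $k_1$ and $k_3$, and they are independent of $Q$ and $\xi$. So the $L^2$ norm is at most $\sqrt2\,\big\|\|Q\|\big\|_4\big\||\xi|\big\|_4$.

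We write each Gaussian in $Q$ as a creation operator plus an annihilation operator. The vertices are distinct, so the factors in each resulting term commute. On at most $n$ particles, $n\ge1$, such a term has norm at most $n$ times that of the scalar matrix with entries
\[
\mathbf 1_{\text{rectangle}}\,(\nu_{k_1}\nu_{k_2}\nu_{k_3})^{1/2}.
\]
Its column index consists of $k$ and the annihilated frequencies. Its row index consists of the other vertices, and includes some $k_i$ with $\nu_{k_i}\le K^{-2}$.

If one index is a single vertex, the other index determines it. The squared norm is then the largest sum of $\nu_{k_1}\nu_{k_2}\nu_{k_3}$ with that vertex fixed. This vertex is $k$ or $k_i$, so Lemma \ref{count}(c) bounds the sum by $K^{-2+\delta}$.

If both indices are pairs, the matrix is block diagonal. When the pairs are diagonals of the rectangle, a block is determined by the sphere of which they are diameters. When they are parallel edges, it is determined by the edge vector and a plane orthogonal to it. By Lemma \ref{count}(a) and (b), the squared Hilbert-Schmidt norm of each block is $\lesssim K^{-2}\log^2K$.

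Hence $\|\Pi_nQ\Pi_n\|\lesssim nK^{-1+\delta}$. Lemma \ref{moment} with $p=12$ gives $\big\|\|Q\|\big\|_4\lesssim K^{1/8-1+\delta}$, and we take $\delta=\frac18$.
\end{proof}

\section{Uniqueness for the equation and for the hierarchy}\label{Suniq}

\subsection{Approximate solutions of the Liouville equation}
We write $U_K(t)F=F\circ\Phi_K^t$. This is a unitary group on $L^2(\mu)$.

\begin{proposition}\label{approx}
There is an absolute constant $t_0>0$ with the following property. Let $F\in\mathcal P$ depend only on modes in $B_K$, and let $|t|\le t_0$. Then $U_K(t)F$ is in the domain of $\overline L$, and
\[
\|(\overline L-L_K)U_K(t)F\|_2\lesssim_FK^{-1/4}.
\]
\end{proposition}

\begin{proof}
By \eqref{split}, the linearization of $\tilde\Phi_K^t$ solves
\[
i\partial_tv=Jv+\big(A_K-\operatorname{diag}(u_k^2)\big)\bar v,
\]
where the coefficients are evaluated along the trajectory. The matrix $J=(\partial\tilde b_k^K/\partial u_q)$ is Hermitian, because $\tilde b^K$ is the $\bar u$-gradient of a real function. Consequently, for $|t|\le t_0$,
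\[
\|D\tilde\Phi_K^t(u)\|\le\exp\Big|\int_0^t\Lambda(\tilde\Phi_K^ru)\,dr\Big|,\qquad\Lambda=\|A_K\|+\max_{k\in B_K}|u_k|^2.
\]
We have $\E\exp(\frac12\max|u_k|^2)\lesssim K^3$. Together with Proposition \ref{main}, this gives $t_0>0$ such that $\E e^{8t_0\Lambda}\lesssim K^4$. Jensen's inequality in time and the invariance of $\mu$ yield
\[
\big\|\|D\tilde\Phi_K^t\|\big\|_8\lesssim K^{1/2},\qquad|t|\le t_0.
\]

Let $\psi=U_K(t)F$, and let $F'$ be the polynomial $\frac d{d\theta}F(e^{i\theta}u)|_{\theta=0}$. By \eqref{gauge},
\[
|\nabla\psi|\lesssim\big(|\nabla F|\circ\Phi_K^t\big)\|D\tilde\Phi_K^t\|+|F'\circ\Phi_K^t|\,|P_Ku|.
\]
Since $\big\||P_Ku|\big\|_8\lesssim K^{1/2}$, we get $\big\||\nabla\psi|\big\|_4\lesssim_FK^{1/2}$. Polynomials are dense in the Gaussian Sobolev space $W^{1,4}$ over $\mathbb C^{B_K}$, and $b_k\in L^4(\mu)$. Hence $\psi$ is in the domain of $\overline L$, which acts on it by the same formula as $L$.

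For $k\in B_K$, we have
\[
b_k-b_k^K=\sum_{j\ge0}f_k^{2^jK}+2(\mathcal M-\mathcal M_K)u_k
\]
in $L^4(\mu)$. We apply Proposition \ref{force} at each scale $2^jK$, with $\xi_k=\partial_{u_k}\psi$ and with $\xi_k=\overline{\partial_{\bar u_k}\psi}$. The series thus contributes $\lesssim_F\sum_j(2^jK)^{-3/4}K^{1/2}\lesssim K^{-1/4}$. The last term contributes $-2(\mathcal M-\mathcal M_K)\,F'\circ\Phi_K^t$, whose norm is $\lesssim_FK^{-1/2}$.
\end{proof}

\subsection{Construction of the flow}

\begin{proof}[Proof of Theorem \ref{T1}(i) and (ii)]
Suppose that $L^*f=\pm f$ with $f\in L^2(\mu)$, and let $F\in\mathcal P$. By Proposition \ref{approx}, the function $y(t)=\langle f,U_K(t)F\rangle$ satisfies $y'=\pm y+O(K^{-1/4})$ for $|t|\le t_0$. We take $t=\pm t_0$ and let $K\to\infty$, which gives
\[
e^{t_0}|\langle f,F\rangle|\le\|f\|_2\|F\|_2.
\]
Since $\mathcal P$ is dense, $f=0$. Thus $L$ is essentially skew-adjoint.

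Put $U(t)=e^{t\overline L}$. Duhamel's formula and Proposition \ref{approx} give $\|U(t)F-U_K(t)F\|_2\lesssim_FK^{-1/4}$ for $|t|\le t_0$. By unitarity and the group law, $U_K(t)\to U(t)$ strongly for every $t\in\R$.

Let $e_k(t)=U_K(t)u_k-U_{K'}(t)u_k$, so that $e_k(0)=0$. By \eqref{bk},
\[
\E\sup_{|t|\le T}|e_k(t)|^2\lesssim\jb k^{-1+\delta}\int_{-T}^T\|e_k(t)\|_2\,dt.
\]
The right side tends to zero as $K,K'\to\infty$, and it is $O(T\jb k^{-2+\delta})$. For small $\delta$ this bound is summable against $\jb k^{2\alpha}$. Hence $\Phi^t_K$ converges in the stated space.

Passing to the limit in bounded continuous functions, we see that $\Phi^t$ preserves $\mu$ and that $U(t)F=F\circ\Phi^t$. The latter extends to all $F\in L^2(\mu)$ and implies the group law. Finally, the identity $U(t)u_k=u_k-i\int_0^tU(r)b_k\,dr$ is the integral form of \eqref{RNLS}. By continuity it holds almost surely for all $t$ at once.
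\end{proof}

\subsection{Uniqueness and stability}

\begin{corollary}\label{stable}
Let $\ell_t^j$, for $|t|\le T$ and $j\in\mathbb N$, be linear functionals on $\mathcal P$, measurable in $t$. Suppose that there is a constant $C$ such that, for all $F\in\mathcal P$:
\begin{itemize}
\item[(a)] $\limsup_j\sup_t|\ell_t^j(F)|\le C\|F\|_2$;
\item[(b)] $\ell_0^j(F)$ converges to a limit $\ell_0(F)$;
\item[(c)] $\lim_{K\to\infty}\limsup_j\sup_t\big|\ell_t^j(F)-\ell_0^j(F)-\int_0^t\ell_r^j(L_KF)\,dr\big|=0$.
\end{itemize}
Then $\ell_0$ extends continuously to $L^2(\mu)$, and $\ell_t^j(F)\to\ell_0(U(t)F)$ uniformly for $|t|\le T$.
\end{corollary}

\begin{proof}
By (a) and (c), $\limsup_j\sup_{|t-t'|\le s}|\ell^j_t(F)-\ell^j_{t'}(F)|\le Cs\|LF\|_2$. We use the Arzel\`a-Ascoli argument and diagonalize over monomials. Every subsequence then has a further subsequence along which $\ell_t^j(F)\to\ell_t(F)$ uniformly, for each $F\in\mathcal P$.

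By (a), the limits extend to $L^2(\mu)$ with norm at most $C$, and they are weakly continuous in $t$. By (c),
\[
\ell_t(F)=\ell_0(F)+\int_0^t\ell_r(LF)\,dr.
\]
This identity extends to the domain of $\overline L$. It follows that $r\mapsto\ell_r(U(t-r)F)$ has derivative zero. Hence $\ell_t(F)=\ell_0(U(t)F)$, whatever the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(iii)]
Let $\chi$ be a bounded random variable. The constant sequence $\ell_t^j(F)=\E[\chi F(v(t))]$ satisfies (a)--(c), by the bound on the densities and the chain rule. So $\E[\chi v_k(t)]=\E[\chi\,(\Phi^tv(0))_k]$ for all $\chi$ and $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{dual}, the space $\mathcal A$ consists of the bounded functionals on $L^2(\mu)$ which are invariant under phase rotations. The group $U(t)$ is unitary and commutes with these rotations. Hence $\gamma(t)=\gamma_0\circ U(t)$ lies in $\mathcal A$, has constant norm, and solves \eqref{weak}. Uniqueness is Corollary \ref{stable} for a constant sequence. If $\phi\in H^1$, the law of $\phi+u^\omega$ has a density in $L^2(\mu)$ by the Cameron-Martin theorem. This gives the last assertion.
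\end{proof}

\section{Link with the full nonlinear Schr\"odinger equation}\label{SNLS}

\subsection{The corrector}\label{Scor}
Let $u$ solve \eqref{NLS}, and set $v(t)=e^{-it\Delta/\eps}u(t/\eps)$. Then $i\partial_tv_k=\partial_{\bar v_k}W^t(v)$, where
\begin{equation}\label{Wt}
W^t(u)=\frac12\sum_k\sum_{\kk\text{ over }k}e^{it\Omega/\eps}\,\wick{\bar u_ku_{k_1}\bar u_{k_2}u_{k_3}}.
\end{equation}
In this section all frequencies lie in $B_K$. Let $\mathcal L_t$ denote differentiation along this vector field. For fixed $k$ we define
\begin{equation}\label{G}
G_k^t=\eps\sum_{\kk\text{ over }k,\ \Omega\ne0}\frac{e^{it\Omega/\eps}}\Omega\,\wick{u_{k_1}\bar u_{k_2}u_{k_3}},
\end{equation}
so that
\begin{equation}\label{hom}
(\partial_t+\mathcal L_t)(u_k+G_k^t)=-ib_k^K+\mathcal L_tG_k^t.
\end{equation}

\begin{lemma}\label{corr}
Both $G_k^t$ and $\mathcal L_tG_k^t$ are sums of boundedly many Wick polynomials whose kernels satisfy $\|y\|_\nu\lesssim\eps K^\delta$, uniformly in $t$.
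\end{lemma}

\begin{proof}
We use three bounds for sums over triples over any $k\in B_K$:
\begin{equation}\label{three}
\sum\nu_{k_1}\nu_{k_2}\nu_{k_3}\lesssim\log K,\qquad\sum_{\Omega\ne0,\ k_i\text{ fixed}}\frac{\nu_{k_j}}{|\Omega|}\lesssim\log^2K,\qquad\sum_{\Omega\ne0}\frac{\nu_{k_i}\nu_{k_j}}{|\Omega|}\lesssim K^\delta,
\end{equation}
where $i\ne j$. The first follows from $\sum_p\nu_p\nu_{p+m}\lesssim\jb m^{-1}$. In the second, the level sets of $\Omega$ are planes or spheres and $|\Omega|\lesssim K^2$, so Lemma \ref{count}(a) and (b) apply. The third follows in the same way from Lemma \ref{count}(c). The first bound already controls $G_k^t$.

By the product formula for Wick polynomials, $\mathcal L_tG_k^t$ is a sum of terms in which $r\in\{1,2,3\}$ factors of $G_k^t$ are contracted with factors of $W^t$. One contraction comes from the derivative and has weight one. The others have weight $\nu_q$.

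If $r=1$, we sum first over the three free frequencies of $W^t$ and then over the triple of $G_k^t$. The first and third bounds give $\|y\|_\nu^2\lesssim\eps^2K^\delta\log K$. If $r=2$, the second bound gives $|y|\lesssim\eps\log^2K$. This kernel is supported on triples over $k$, so the first bound applies. If $r=3$, the term is a multiple of $u_k$, and its coefficient is $O(\eps K^\delta)$ by the third bound.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
We have $\|W^0\|_2^2\lesssim\sum_{|m|\le2K}\jb m^{-2}\lesssim K$, so $\|\eps W^0\|_p\lesssim_pK^{-\eta}$. Let $E_t$ be the event that $|\eps W^0(u(r/\eps))|<1$ for all $r$ between $0$ and $t$. The flow of \eqref{NLS} preserves Lebesgue measure and the quantity $\sum\jb k^2|u_k|^2+\eps W^0(u)$. Hence, for every measurable $X\ge0$ on $\mathbb C^{B_K}$,
\begin{equation}\label{dom}
\E\big[\mathbf 1_{E_t}X(u(t/\eps))\big]\le e^2\int X\,d\mu.
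\end{equation}
The free flow preserves $\mu$, so the same holds with $v(t)$ in place of $u(t/\eps)$.

Let $E=E_T\cap E_{-T}$. The time derivative of $W^0$ along \eqref{NLS} is a polynomial of degree six with $L^2$ norm $O(K^C)$. We integrate the derivative of $(\eps W^0)^{2p}$ up to the first exit time in each direction. By \eqref{dom},
\[
\mathbb P(E^c)\lesssim_pK^{-2p\eta}+TK^{C-(2p-1)\eta}.
\]
This tends to zero if $p$ is large.

For a bounded function $\chi$ of $u^\omega$, put $\ell_t(F)=\E[\mathbf 1_E\,\chi\,F(v(t))]$. Condition (a) of Corollary \ref{stable} follows from \eqref{dom}, and (b) holds with limit $\int\chi F\,d\mu$. To check (c), let $F^t$ be obtained from $F$ by replacing each $u_k$ with $u_k+G_k^t$. By \eqref{hom}, Lemma \ref{corr} and H\"older's inequality,
\[
\|F^t-F\|_2+\|(\partial_t+\mathcal L_t)F^t-L_KF\|_2\lesssim_F\eps K^\delta.
\]
We integrate along $v$ and use \eqref{dom}. Since $L_KF$ is a Cauchy family in $L^2(\mu)$, this proves (c).

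Taking $F=u_k$ shows that $\mathbf 1_Ev_k(t)\to(\Phi^tu^\omega)_k$ weakly in $L^2$. Taking $\chi=1$ and $F=|u_k|^2$ shows that the norms converge, so the convergence is strong. Since $\E\mathbf 1_E|v_k(t)|^2\le e^2\nu_k$, we may sum over $k$ with the weight $\jb k^{2\alpha}$. \qed

\section{Derivation from many-body dynamics}\label{SN}

\subsection{Estimates in the ideal gas}
Let $\hat u_k=\eps a_k$ and $M=N^\beta\le1/\eps$. The two-point functions of $\Gamma$ are
\[
\tr(\Gamma\hat u_k^*\hat u_k)=\nu_k^\eps=\frac{\eps^2}{e^{\eps^2\jb k^2}-1}\le\nu_ke^{-\eps^2|k|^2/2},\qquad\tr(\Gamma\hat u_k\hat u_k^*)=\nu_k^\eps+\eps^2\le\nu_k(1+\eps^2\jb k^2).
\]
In this section, colons denote Wick ordering with respect to $\Gamma$.

An operator is \emph{elementary} if it is a Wick polynomial of fixed degree in $\hat u,\hat u^*$, its kernel $y$ is $O(\eps^{-C})$, and its factors can be divided into the following groups on the support of $y$:
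\begin{itemize}
\item single factors, of frequency $O(1/\eps)$;
\item pairs $\hat u_p^*,\hat u_q$, with $|p-q|=O(1/\eps)$.
\end{itemize}
Put $K_\eps=\eps^{-1}\log(1/\eps)$. We write $[Y]$ for the norm $\|y\|_\nu$ with all frequencies restricted to $B_{K_\eps}$. For a product of elementary operators, $[Y]$ is the product of these norms. For a given finite sum of products, we add them.

Every such $Y$ satisfies the crude bound
\begin{equation}\label{crude}
\|Y(1+\mathcal N)^{-C}\|\lesssim\eps^{-C}
\end{equation}
for some $C$. Indeed, there are $O(\eps^{-C})$ choices of the single frequencies and of the differences $p-q$. For each choice, normal ordering turns the pairs into second quantizations of bounded multipliers composed with shifts.

\begin{lemma}\label{Wick}
If $Y$ and $Y'$ are products of elementary operators, then
\[
\|Y\Gamma^{1/2}Y'\|_{\HS}\lesssim[Y][Y']+O(\eps^\infty).
\]
The bound persists, with the same right side, if each factor is conjugated by some $\Gamma^s$ with $|s|\le1$.
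\end{lemma}

\begin{proof}
We move $\Gamma^{1/2}$ to the right. Conjugation by a bounded power of $\Gamma$ multiplies a kernel by at most $C\exp(C\eps\sum|q_i|)$, because $\eps^2\big||p|^2-|q|^2\big|\lesssim\eps(|p|+|q|)$ for a pair. We expand the squared norm by Wick's theorem. No contraction joins an elementary operator to itself.

The contractions and the pairs form open chains and closed loops. Along each of them the frequency varies by $O(1/\eps)$. An open chain ends at a single factor, so all its frequencies are $O(1/\eps)$. In a closed loop, $\hat u$ cannot stand to the left of $\hat u^*$ in every contraction, since the positions would then increase all the way around. Thus each loop carries a factor $\nu^\eps_q$, and with it Gaussian decay.

It follows that the product of all contractions and conjugation factors is $\lesssim\prod\nu_qe^{-c\eps^2|q|^2}$, the product being taken over the contractions. Frequencies outside $B_{K_\eps}$ therefore contribute $O(\eps^\infty)$. In the remaining sum each frequency occurs in exactly two distinct kernels. The Cauchy-Schwarz inequality bounds it by the product of their norms.
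\end{proof}

Wick ordering the interaction gives
\begin{equation}\label{HN}
H_N=H_0+\eps^{-1}W+c_N\mathcal N+c_N',\qquad W=W_4+W_2,
\end{equation}
with real constants $c_N,c_N'$ and
\[
W_4=\frac12\sum_k\sum_{\kk\text{ over }k}w\Big(\frac{k_1-k}M\Big)\wick{\hat u_k^*\hat u_{k_2}^*\hat u_{k_1}\hat u_{k_3}},\qquad W_2=\sum_k\lambda_k\,\wick{\hat u_k^*\hat u_k}.
\]
Here $\lambda_k=\sum_q\big(w(\frac{k-q}M)-w(\frac qM)\big)\nu_q^\eps$.

The sum of $\nu_q$ over any ball of radius $O(M)$ is $O(M)$. Hence $|\lambda_k|\lesssim\min(|k|,M)$. Since $w$ and $\nu^\eps$ are even, Taylor's formula also gives $\lambda_k=O(1/M)$ for fixed $k$. Both parts of $W$ are elementary, and
\begin{equation}\label{Wsmall}
[W]^2\lesssim\sum_{|m|\lesssim M}\jb m^{-2}+\sum_k\nu_k^2\min(|k|,M)^2\lesssim M,\qquad\text{so}\qquad[\eps W]\lesssim\eps^{1/2}.
\end{equation}

\subsection{The a priori bound}

\begin{proposition}\label{apriori}
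Let $Y$ be a finite sum of products of elementary operators. Uniformly for $|t|\le T$,
\[
\|Y\mathcal V(t)\Gamma^{1/2}\|_{\HS}\le\sqrt2\,\|Y\Gamma^{1/2}\|_{\HS}+O(\eps^{1/2})[Y]+O(\eps^\infty).
\]
\end{proposition}

\begin{proof}
Conjugation by the free flow changes neither $[Y]$ nor $\|Y\Gamma^{1/2}\|_{\HS}$. We may therefore replace $\mathcal V(t)$ by $e^{-itH_N/\eps}$. Put $W(s)=\Gamma^{-s}W\Gamma^s$, and define
\[
Z_j=(-\eps)^j\int_{\frac12>s_1>\dots>s_j>0}W(s_1)\cdots W(s_j)\,ds,\qquad Z=\sum_{j=0}^JZ_j,\qquad\Xi=\Gamma^{1/2}Z,
\]
where $Z_0=1$ and $J$ is a large fixed integer. In the occupation number basis, these operators have finitely many nonzero entries in each row and column. This justifies the algebra below. They also commute with $\mathcal N$. By Lemma \ref{Wick} and \eqref{Wsmall},
\begin{equation}\label{YXi}
\|Y\Xi\|_{\HS}\le\|Y\Gamma^{1/2}\|_{\HS}+O(\eps^{1/2})[Y]+O(\eps^\infty).
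\end{equation}

We first show that $\Xi$ is almost stationary. The commutator with $\eps^2H_0$ acts on the integrand of $Z_j$ as $\sum_i\partial_{s_i}$. Only the faces $s_1=\frac12$ and $s_j=0$ contribute, and we get
\[
\eps^2[H_0,\Gamma^{1/2}Z_j]=-\eps[W,\Gamma^{1/2}Z_{j-1}].
\]
By \eqref{HN}, the sum telescopes to $[H_N,\Xi]=\eps^{-1}[W,\Gamma^{1/2}Z_J]$. Since $\mathcal N$ is a sum of elementary operators, Lemma \ref{Wick} gives
\[
\|(1+\mathcal N)^C[H_N,\Xi]\|_{\HS}\lesssim_J\eps^{J/2-C'},
\]
with $C'$ independent of $J$. On each sector, $H_N-H_0$ is bounded, so we may integrate this commutator over a time $t/\eps$. Using \eqref{crude}, and increasing $C'$, we obtain
\begin{equation}\label{stat}
\|Ye^{-itH_N/\eps}\Xi\|_{\HS}\le\|Y\Xi\|_{\HS}+O(\eps^{J/2-C'}).
\end{equation}

We next compare $\Gamma$ with $\Xi\Xi^*$. Let $D=2(ZZ^*-1)$ and $\mathcal R=\Gamma^{1/2}D^J$. The polynomial $1+x+x^{2J}$ is nonnegative on $\R$, so it is a sum of squares of real polynomials. By Lemma \ref{Wick}, $\Gamma^{1/2}$ times any polynomial in $D$ is Hilbert-Schmidt. Substituting $x=D$ therefore gives the operator inequality
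\[
\Gamma\le2\,\Xi\Xi^*+\mathcal R\mathcal R^*.
\]
Every term of $D^J$ contains at least $J$ factors $\eps W$. Hence $\|(1+\mathcal N)^C\mathcal R\|_{\HS}\lesssim_J\eps^{J/2-C'}$. By \eqref{crude} and the conservation of $\mathcal N$,
\[
\|Ye^{-itH_N/\eps}\Gamma^{1/2}\|_{\HS}\le\sqrt2\,\|Ye^{-itH_N/\eps}\Xi\|_{\HS}+O(\eps^{J/2-C'}).
\]
We combine this with \eqref{stat} and \eqref{YXi}, and recall that $J$ is arbitrary.
\end{proof}

\subsection{The quantum corrector}
Let $W^t=e^{itH_0/\eps}We^{-itH_0/\eps}$ and $\widehat{\mathcal L}_t=i\eps^{-2}[W^t,\,\cdot\,]$. For fixed $k$, define $\hat b_k$ and $\widehat G_k^t$ by \eqref{RNLS} and \eqref{G}, with $\hat u$ in place of $u$. We insert the factor $w((k_1-k)/M)$ and impose no other cutoff. These operators are elementary, and
\begin{equation}\label{qhom}
(\partial_t+\widehat{\mathcal L}_t)(\hat u_k+\widehat G_k^t)=-i\hat b_k-i\lambda_k\hat u_k+\widehat{\mathcal L}_t\widehat G_k^t.
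\end{equation}

\begin{lemma}\label{qcorr}
The operator $\widehat{\mathcal L}_t\widehat G_k^t$ is a sum of elementary operators, and $[\widehat G_k^t]+[\widehat{\mathcal L}_t\widehat G_k^t]\lesssim\eps^{1-\delta}$, uniformly in $t$.
\end{lemma}

\begin{proof}
The bound for $\widehat G_k^t$ follows from \eqref{three}. We expand both products in the commutator by Wick's theorem, and split each weight $\nu_q^\eps+\eps^2$ into its two parts. The terms with no weight $\eps^2$ cancel. In each remaining term, one such weight cancels the prefactor $\eps^{-2}$.

Contractions join the pairs and single factors into chains, so the resulting operators are elementary. An internal frequency either lies within $O(1/\eps)$ of a free frequency or of $k$, or lies on a closed loop. As in Lemma \ref{Wick}, a loop carries a weight $\nu_q^\eps$. In computing $[\,\cdot\,]$, we may thus restrict all frequencies to $|q|\lesssim K_\eps$, with an error $O(\eps^\infty)$. In this range $\nu_q^\eps+\eps^2\lesssim\nu_q\log^2(1/\eps)$.

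The terms from $W_4$ are now bounded as in Lemma \ref{corr}, whose proof used only absolute values. A single contraction with $W_2$ multiplies the kernel of $\widehat G_k^t$ by $\pm i\lambda_{k_j}$. Since $\lambda_{k_j}^2\nu_{k_j}\lesssim1$, the third bound in \eqref{three} applies. A double contraction with $W_2$ forces $k_2\in\{k_1,k_3\}$, hence $\Omega=0$, and so it does not occur.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
We apply Corollary \ref{stable} to the functionals $\gamma_N(t)$. It suffices to consider neutral $F$, since the neutral part of a polynomial is its orthogonal projection and $L_K$ commutes with phase rotations. Let $\widehat F$ be the normally ordered operator obtained by substituting $\hat u,\hat u^*$ for $u,\bar u$. Then $\gamma_N(t)(F)=\tr(\rho_N(t)\widehat F)$.

Let $C_0=\sup_N\|\Gamma^{-1/2}\rho_N\|_{\HS}$. For $Y$ as in Proposition \ref{apriori},
\begin{equation}\label{trace}
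|\tr(\rho_N(t)Y)|\le C_0\|Y\mathcal V(t)\Gamma^{1/2}\|_{\HS}.
\end{equation}
Since $\nu_k^\eps\to\nu_k$, Wick's theorem gives $\|\widehat F\Gamma^{1/2}\|_{\HS}\to\|F\|_2$. Proposition \ref{apriori} now yields condition (a) with $C=\sqrt2C_0$. In particular $\gamma_0\in\mathcal A$, by \eqref{dual}. Condition (b) is an assumption.

For (c), let $F$ be a neutral monomial. Let $\widehat F^t$ be obtained from $\widehat F$ by replacing each $\hat u_k$ with $\hat u_k+\widehat G_k^t$, and likewise for adjoints. This operator commutes with $\mathcal N$, so \eqref{HN} gives
\begin{equation}\label{evol}
\frac d{dt}\tr\big(\rho_N(t)\widehat F^t\big)=\tr\big(\rho_N(t)(\partial_t+\widehat{\mathcal L}_t)\widehat F^t\big).
\end{equation}
The differentiation is justified by \eqref{crude}, since $\rho_N$ has all moments of $\mathcal N$.

We compute the right side by the Leibniz rule and \eqref{qhom}. Fix $K$ so large that $F$ depends only on modes in $B_K$. As $N\to\infty$, we have $\lambda_k\to0$ and $w((k_1-k)/M)\to1$ for fixed frequencies. Changes of ordering among finitely many modes produce errors whose coefficients tend to zero. Together with Lemma \ref{qcorr} and \eqref{bk}, this shows that
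\[
\widehat F^t=\widehat F+Y_1^t,\qquad(\partial_t+\widehat{\mathcal L}_t)\widehat F^t=\widehat{L_KF}+Y_2^t,
\]
where $\sup_t[Y_1^t]\to0$ and
\[
\limsup_{N\to\infty}\sup_t\,[Y_2^t]^2\lesssim_F\max_k\sum_{\substack{\kk\text{ over }k,\ \Omega=0\\ \kk\notin B_K^3}}\nu_{k_1}\nu_{k_2}\nu_{k_3}.
\]
The maximum is over the modes on which $F$ depends. By \eqref{bk}, it tends to zero as $K\to\infty$.

Finally, \eqref{trace}, Proposition \ref{apriori} and Lemma \ref{Wick} give $|\tr(\rho_N(t)Y_i^t)|\lesssim_F[Y_i^t]+O(\eps^\infty)$. Integrating \eqref{evol} proves (c). Corollary \ref{stable} now gives $\gamma_N(t)(F)\to\gamma_0(U(t)F)$, locally uniformly in $t$. \qed

\end{document}
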